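\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newcommand{\T}{\mathbb T_L}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bW}{\mathbf W}
\newcommand{\bphi}{\boldsymbol\varphi}
\newcommand{\ed}{\vec e_2}
\newcommand{\Id}{\mathbf I_d}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ee}{\mathfrak e}
\newcommand{\ddt}{\frac{d}{dt}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cof}{cof}

\begin{document}
\title[Global strong solutions for a compressible fluid--beam model]{Global existence of large strong solutions without contact for a compressible fluid--beam model}
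\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a compressible viscous fluid in a two dimensional periodic channel whose upper wall is an Euler--Bernoulli beam, damped or purely elastic. The fluid adheres to both walls. For initial data of any size with positive density, we prove that the strong solution is global in time provided the bulk viscosity is large enough. The beam stays at a uniform distance from the bottom, and the solution converges exponentially to rest. The initial beam need not be nearly flat, the density need not be nearly constant, and the velocity need not be nearly solenoidal.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of the problem}
Mitra \cite{Mitra} constructed strong solutions, for a short time, to the compressible Navier--Stokes equations in a channel closed by a damped beam. Two things could prevent such a solution from being global: the beam could touch the bottom, or the fluid could lose its regularity. For a homogeneous incompressible fluid neither happens \cite{GH,Liu}. The purpose of this article is to exclude both for a compressible fluid, with large data, when the bulk viscosity is large.

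Let $\T=\mathbb R/L\mathbb Z$. For a positive function $h$ on $\T$ we set
\[
\Omega_h=\{(x,y)\in\T\times\mathbb R:\ 0<y<h(x)\},\qquad \Gamma_h=\{y=h(x)\},\qquad \Gamma_b=\{y=0\}.
\]
A dot denotes the material derivative $\partial_t+\bu\cdot\nabla$. The density $\rho$, the velocity $\bu$ and the height $h$ of the beam solve
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
\rho_t+\dv(\rho\bu)=0,\qquad \rho\dot\bu=\dv\sigma&\text{in }\Omega_{h(t)},\\[1mm]
\bu=h_t\ed\ \text{ on }\Gamma_{h(t)},\qquad \bu=0\ \text{ on }\Gamma_b,&\\[1mm]
\mathcal Lh:=h_{tt}-\beta h_{xx}-\delta h_{txx}+\alpha h_{xxxx}=-\ed\cdot\sigma|_{\Gamma_{h(t)}}(-h_x,1)^T&\text{on }\T,\\[1mm]
(\rho,\bu,h,h_t)|_{t=0}=(\rho_0,\bu_0,h_0,h_1).&
\end{array}\right.
\end{equation}
With $D(\bu)=\frac12(\nabla\bu+\nabla\bu^T)$, the stress is
\begin{equation}\label{stress}
\sigma=2\mu D(\bu)-q\Id,\qquad q=P(\rho)-\lambda\dv\bu,\qquad P(\rho)=a\rho^\gamma-a\overline\rho^{\,\gamma}.
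\end{equation}
The constant $a\overline\rho^{\,\gamma}$ is the pressure outside the channel, and $q$ is the effective pressure. We assume
\[
\mu,\ a,\ \overline\rho,\ \alpha>0,\qquad \gamma>1,\qquad \beta\geq0,\qquad \delta\geq0 .
\]
This is the model of \cite{Mitra}, where $h=1+\eta$, $h_0=1$, $\delta>0$, and the bulk viscosity $\lambda\geq 0$ is called $\mu'$.

\subsection{Functional settings and the main result}
We write $\|\cdot\|_p$ for the $L^p$ norm and $\|\cdot\|$ for the $L^2$ norm. Norms and integrals are taken over $\Omega_{h(t)}$ for fluid quantities and over $\T$ for functions of $x$ alone. The initial data satisfy
\begin{equation}\label{data}
\begin{gathered}
h_0>0,\qquad \rho_0>0,\qquad \bu_0=h_1\ed\text{ on }\Gamma_{h_0},\qquad \bu_0=0\text{ on }\Gamma_b,\\
\|\rho_0\|_{W^{1,3}}+\|\bu_0\|_{H^2}+\|h_0\|_{H^4}+\|h_1\|_{H^2}+\|1/\rho_0\|_\infty+\|1/h_0\|_\infty\leq R_0 .
\end{gathered}
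\end{equation}

\begin{mydef}\label{def}
A strong solution on $[0,T]$ is a triplet $(\rho,\bu,h)$ with $\inf\rho>0$, $\inf h>0$ and
\[
\begin{gathered}
\rho\in L^\infty(0,T;W^{1,3}),\qquad \bu\in L^\infty(0,T;H^2)\cap L^2(0,T;W^{2,3}),\qquad \bu_t\in L^\infty(0,T;L^2),\\
h\in L^\infty(0,T;H^4)\cap W^{1,\infty}(0,T;H^2)\cap W^{2,\infty}(0,T;L^2),
\end{gathered}
\]
which satisfies \eqref{sys} almost everywhere. It is global if this holds for every $T$.
\end{mydef}

\begin{thm}\label{main}
For every $R_0>0$ there are positive constants $\lambda_0,h_*,\kappa,C$, depending only on $R_0$, $L$, $\mu$, $a$, $\gamma$, $\overline\rho$, $\alpha$, $\beta$ and an upper bound for $\delta$, with the following property. If $\lambda\geq\lambda_0$ and the data satisfy \eqref{data}, then \eqref{sys} has a unique global strong solution. For all times,
\begin{equation}\label{sep}
h\geq h_*,\qquad C^{-1}\leq\rho\leq C .
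\end{equation}
Moreover, with $h_\infty=(\overline\rho L)^{-1}\int\rho_0$ and $K=1+\lambda\|\dv\bu_0\|_{H^1}$, for almost every $t>0$,
\begin{equation}\label{decay}
\|\rho-\overline\rho\|_{W^{1,3}}+\|\bu\|_{H^2}+\|\dot\bu\|+\|q\|_{H^1}+\|h-h_\infty\|_{H^4}+\|h_t\|_{H^2}+\|h_{tt}\|\leq Ce^{CK^{3/4}}e^{-\kappa t/\lambda}.
\end{equation}
\end{thm}

If $\dv\bu_0=0$ then $K=1$, and these bounds are uniform in $\lambda$. This gives a global existence result for incompressible fluids of variable density.

\begin{corollary}\label{cor}
Assume \eqref{data} and $\dv\bu_0=0$. Along a sequence $\lambda\to\infty$, the solutions of Theorem \ref{main} converge to a global strong solution of \eqref{sys} in which \eqref{stress} is replaced by
\[
\sigma=2\mu D(\bu)-q\Id,\qquad \dv\bu=0 .
\]
The limit satisfies \eqref{sep}, and the left hand side of \eqref{decay} is bounded on $(0,\infty)$.
\end{corollary}

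\subsection{Strategy}
The proof is a continuation argument for $\delta>0$, with bounds that do not degenerate as $\delta\to0$. It has three parts.

(i) \emph{Distance from the bottom.} We bound $\int h^{-1}dx$ uniformly in time, using only upper and lower bounds for $\rho$. The test function of \cite{GH,Liu} has the form $\nabla^\perp(F\chi(y/h))$, and its time derivative contains $h_{tx}$. Without damping the energy does not control $h_{tx}$. We cannot move the $x$ derivative to the other factor, because that factor contains $\rho$, whose gradient may be as large as $\exp(C\lambda^{3/4})$. We therefore replace $h$ inside $\chi$ by a height which is mollified at the scale of the distance to the beam. This removes $h_{tx}$ and preserves the leading part of the viscous drag.

(ii) \emph{Accelerations.} We differentiate the coupled system along the flow. The terms in which $q$ multiplies two velocity gradients reduce to Jacobians. Since the horizontal velocity vanishes on both walls, Wente's inequality applies to them, and we obtain a linear differential inequality. It shows that the accelerations, which are initially of size $\lambda$, decay at a rate independent of $\lambda$ down to the level $1/\lambda$.

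(iii) \emph{Density.} The continuity equation reads $\lambda\,(\log\rho)^{\textstyle\cdot}+P=q$. Hence the density stays bounded if the initial transient contributes $o(\lambda)$ to $\int\|q\|_\infty dt$. Interpolation between (ii) and the energy gives $O(\lambda^{7/8})$. The gradient of $\rho$ affects $\|q\|_\infty$ and $\|\nabla\bu\|_\infty$ only through $\lambda^{-1}\log\|\nabla\rho\|_3$, which remains small.

\subsection{Comments on the assumptions}
(i) The only compatibility condition is the matching of the traces in \eqref{data}. A solution in the regularity class of \cite{Mitra} is a strong solution in our sense. For $\lambda\geq\lambda_0$ it is therefore the restriction of a global one.

(ii) The threshold $\lambda_0$ depends on the size of the data. We do not decide whether contact can occur when the data are large compared with $\lambda$, or when $\rho_0$ vanishes.

\subsection{Bibliographical comments}
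For a homogeneous incompressible fluid and $\delta>0$, Grandmont and Hillairet \cite{GH} proved absence of contact and global existence of strong solutions. For $\delta=0$, Schwarzacher and Su \cite{SS} obtained strong solutions up to contact from an estimate of the accelerations. Liu \cite{Liu} then excluded contact, with a lower bound on the distance that decays exponentially in time.

For compressible fluids, strong solutions are known for short times \cite{Mitra,MRT,MT} and, with a damped plate, globally for small data \cite{MT}. Blow-up criteria are given in \cite{NM}. Weak solutions exist up to contact \cite{BS}, and also in a formulation that allows contact \cite{Tri}. Breit and Roy \cite{BR} ask whether contact can occur. They exclude it under additional assumptions on the solution, among them $\dv\bu\in L^1(0,T;L^\infty)$ and $h\in L^\infty(0,T;H^3)$. To our knowledge, Theorem \ref{main} is the first global existence result for large strong solutions of a compressible fluid with an elastic boundary.

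In a fixed domain, the use of a large bulk viscosity to obtain large global solutions is due to Danchin and Mucha \cite{DM1,DM2}, who work in the whole space and on the torus. They also exploit the Jacobian structure of the pressure term. Lei and Xiong \cite{LX1,LX2} removed the restriction on $\dv\bu_0$ and treated Navier slip conditions.

Several of our tools come from earlier work. The quantity $\int h^{-1}$ and the cubic profile $\chi$ are from \cite{GH}. The multiplier $F$ in \eqref{F}, the length $h^{2/3}$ and the weighted estimate of $F_t$ are from \cite{Liu}. The mollified height is built on Lieberman's regularized distance \cite{Lie}. Material derivative estimates go back to Hoff \cite{Hoff}. A splitting of the velocity, combined with a logarithmic estimate, is used for no-slip walls by Sun, Wang and Zhang \cite{SWZ}. The local theory follows the Lagrangian approach of \cite{MT}.

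\subsection{Outline}
Section \ref{linear} contains linear estimates on $\Omega_h$. Section \ref{local} gives local existence, uniqueness and the basic identities. The distance estimate is proved in Section \ref{distance}. Theorem \ref{main} and Corollary \ref{cor} are proved in Section \ref{global}.

We write $A\lesssim B$ for $A\leq CB$, and $A\asymp B$ if also $B\lesssim A$. Outside Section \ref{local}, the constants never depend on $\lambda$ or on time, and they depend on $\delta$ only through an upper bound. We use the conventions $(\nabla\bv)_{ij}=\partial_jv_i$ and $\nabla^\perp\psi=(-\psi_y,\psi_x)$, and we put $\chi(z)=3z^2-2z^3$.

\section{Analysis of some linear problems}\label{linear}
In this section $h\in C^3(\T)$ is positive and $\|h\|_{H^2}\leq C_0$. The constants may depend on $C_0$, but not on higher norms of $h$. They depend on a lower bound $h_*$ for $h$ only where we say so.

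\subsection{Admissible vector fields}
We call $\bphi\in H^1(\Omega_h;\mathbb R^2)$ \emph{admissible with trace $\zeta$} if $\bphi=0$ on $\Gamma_b$ and $\bphi(x,h(x))=\zeta(x)\ed$. Recall that $\cof G=(\operatorname{tr}G)\Id-G^T$ for $2\times2$ matrices.

\begin{lem}\label{adm}
Let $\bv$ and $\bphi$ be admissible, and let $\zeta$ be the trace of $\bv$. Then
\begin{gather}
2\int D(\bv):D(\bphi)=\int\nabla\bv:\nabla\bphi+\int\dv\bv\,\dv\bphi,\label{korn}\\
\Big\|\frac{\bv}h\Big\|^2+\int\frac{\zeta^2}h\lesssim\|\nabla\bv\|^2,\qquad \|\bv\|_4^2\lesssim\|\bv\|\,\|\nabla\bv\|.\label{hardy}
\end{gather}
If $h\geq h_*$ and $\pi\in W^{1,3}(\Omega_h)$, then
\begin{equation}\label{wente}
\Big|\int\pi\cof\nabla\bv:\nabla\bphi\Big|\leq C(h_*)\|\nabla\pi\|\,\|\nabla\bv\|\,\|\nabla\bphi\|.
\end{equation}
\end{lem}

\begin{proof}
Let $\{f,g\}=f_xg_y-f_yg_x$. We have $\cof\nabla\bv:\nabla\bphi=\{v_1,\varphi_2\}+\{\varphi_1,v_2\}$, and $v_1,\varphi_1\in H^1_0(\Omega_h)$. For $f\in H^1_0$, integration by parts gives $\int\pi\{f,g\}=\int f\{g,\pi\}$. The choice $\pi=1$ yields \eqref{korn}.

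The integral $\int f\{g,\pi\}$ is unchanged by the bi-Lipschitz map $(x,y)\mapsto(x,y/h)$ onto $\T\times(0,1)$, which is conformally an annulus. There Wente's inequality \cite{Wente,BG} states that $|\int f\{g,\pi\}|\leq C\|\nabla f\|\|\nabla g\|\|\nabla\pi\|$ for $f\in H^1_0$. This proves \eqref{wente}.

The first bound in \eqref{hardy} follows by integrating $\partial_y\bv$ from the bottom. For the second, use the variables $(x,h(x)-y)$, extend $\bv$ by zero to $\T\times(0,\infty)$, and apply Ladyzhenskaya's inequality.
\end{proof}

\subsection{A mollified height}
Fix an even function $\omega\in C_c^\infty(-1,1)$ with $\omega\geq0$ and $\int\omega=1$. Fix $\varepsilon_0=\varepsilon_0(C_0)>0$ such that $\varepsilon_0\|h_x\|_\infty\leq1/4$. Set
\[
\mathsf h(x,r)=\int\omega(\xi)\,h(x+\varepsilon_0r\xi)\,d\xi,\qquad
Mf(x)=\sup_{0<r\leq\frac43\varepsilon_0h(x)}\frac1{2r}\int_{x-r}^{x+r}|f| .
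\]
Since $|\mathsf h_r|\leq1/4$, for $(x,y)\in\overline{\Omega_h}$ there is a unique $s=s(x,y)\geq0$ with $s=\mathsf h(x,s)-y$. We put $\widetilde h=y+s$.

\begin{lem}\label{moll}
We have $\frac45(h-y)\leq s\leq\frac43(h-y)$, $\frac23h\leq\widetilde h\leq\frac43h$, $|\nabla\widetilde h|\lesssim1$ and
\begin{equation}\label{htilde}
h^{-2}|\widetilde h-h|+h^{-1}|\nabla(\widetilde h-h)|+|\nabla^2\widetilde h|\lesssim Mh_{xx},\qquad \int\frac{(Mf)^2}h\lesssim\int\frac{f^2}h .
\end{equation}
If $h$ depends smoothly on $t$, then
\begin{equation}\label{htildet}
|\widetilde h_t|+s|\nabla\widetilde h_t|\lesssim Mh_t .
\end{equation}
The map $(x,y)\mapsto(x,s)$ flattens $\Gamma_h$. It is bi-Lipschitz with uniform constants, and $\|\nabla^2s\|_3\lesssim1$.
\end{lem}

\begin{proof}
The bounds on $s$ and $\widetilde h$ follow from $|\mathsf h(x,s)-h(x)|\leq s/4$. On the intervals in the definition of $M$, the function $h$ differs from $h(x)$ by at most $h(x)/3$. Thus $h^{-1/2}Mf$ is bounded by a multiple of the Hardy--Littlewood maximal function of $h^{-1/2}f$. This gives the last bound in \eqref{htilde}.

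For $0<r\leq\frac43h(x)$, Taylor's formula and the evenness of $\omega$ give
\[
r^{-2}|\mathsf h-h|+r^{-1}\big(|\mathsf h_r|+|\mathsf h_x-h_x|\big)+|\nabla^2_{x,r}\mathsf h|\lesssim Mh_{xx}.
\]
Letting a derivative fall on the kernel, we also get
\[
|\nabla_{x,r}^2\mathsf h|\lesssim r^{-1},\qquad |\mathsf h_t|+r|\nabla_{x,r}\mathsf h_t|\lesssim Mh_t .
\]
Implicit differentiation gives
\[
(\widetilde h_t,\widetilde h_x,\widetilde h_y)=\frac{(\mathsf h_t,\mathsf h_x,-\mathsf h_r)}{1-\mathsf h_r}\Big|_{r=s},\qquad s_y=-\frac1{1-\mathsf h_r}\Big|_{r=s}.
\]
One more differentiation yields \eqref{htilde} and \eqref{htildet}. Finally, the Cauchy--Schwarz inequality gives $|\nabla^2_{x,r}\mathsf h|\lesssim r^{-1/2}\|h_{xx}\|$. Hence $|\nabla^2s|^3\lesssim(h-y)^{-1/2}(Mh_{xx})^2$, which has a bounded integral.
\end{proof}

\subsection{Study of a Stokes system}
In this subsection $h\geq h_*$, and the constants depend on $h_*$. The domains $\Omega_h$ are then uniformly Lipschitz, so that
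\begin{equation}\label{GN}
\|f\|_3\lesssim\|f\|^{2/3}\|f\|_{H^1}^{1/3},\qquad \|f\|_4^2\lesssim\|f\|\,\|f\|_{H^1},\qquad \|f\|_\infty\lesssim\|f\|^{1/4}\|f\|_{W^{1,3}}^{3/4}.
\end{equation}
Given $\mathbf f,g,\zeta$ with $\int g=\int\zeta$, consider the problem
\begin{equation}\label{stokes}
\dv(2\mu D(\bv)-\pi\Id)=\mathbf f,\qquad \dv\bv=g,\qquad \bv\text{ admissible with trace }\zeta .
\end{equation}
As $h\in C^3$, its solvability in $W^{2,p}\times W^{1,p}$ is classical \cite[Chapter IV]{Galdi}. We need constants that depend only on $C_0$ and $h_*$. For $p=2$ and $g=0$, compare \cite[Lemma 1]{GH}.

\begin{lem}\label{stokeslem}
Let $\overline\pi$ be the mean of $\pi$. For $p=2,3$ the solution of \eqref{stokes} satisfies
\begin{align}
\|\bv\|_{H^1}+\|\pi-\overline\pi\|&\lesssim\|\mathbf f\|+\|g\|+\|\zeta\|_{H^1},\label{S0}\\
\|\bv\|_{W^{2,p}}+\|\nabla\pi\|_p&\lesssim\|\mathbf f\|_p+\|g\|_{W^{1,p}}+\|\zeta\|_{H^2}.\label{S1}
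\end{align}
\end{lem}

\begin{proof}
Subtract the lifting $(y/h)\zeta\ed$ and a Bogovski\u\i\ field. The energy estimate and Ne\v cas' inequality then give \eqref{S0}. Their constants are uniform on uniformly Lipschitz subgraphs \cite[Chapter III]{Galdi}.

For \eqref{S1}, normalize $\overline\pi=0$. In the plane and in a half-plane, compactly supported pairs $(\bv,\pi)$ satisfy \eqref{S1}, with the $W^{2-1/p,p}$ norm of the boundary value on the right \cite[Chapter IV]{Galdi}. Note that $H^2(\T)\subset W^{2-1/p,p}(\T)$.

Near $\Gamma_h$ we use the chart of Lemma \ref{moll}. In this chart the leading coefficients of the system are bounded in $W^{1,3}\subset C^{1/3}$. The remaining terms, in the momentum equation and in the gradient of the divergence equation, are products of $\nabla\bv$ with coefficients bounded in $L^3$. When the leading coefficients are frozen at a point, a linear change of variables turns the system into the Stokes system in a half-plane. Take a partition of unity at a fixed small scale, and absorb the oscillation of the leading coefficients. We obtain \eqref{S1} with the additional terms
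\[
C\big(\|\bv\|_{W^{1,p^*}}+\|\pi\|_p\big),\qquad \frac1{p^*}=\frac1p-\frac13,
\]
on the right. By interpolation, these terms are bounded by a small multiple of the left hand side of \eqref{S1} plus $C(\|\bv\|_{H^1}+\|\pi\|)$. We conclude by \eqref{S0}.
\end{proof}

For $g\in W^{1,3}$, let $(\mathcal Ug,\mathcal Pg)$ be the solution of \eqref{stokes} with $\mathbf f=0$, constant trace $\zeta=L^{-1}\int g$, and pressure of mean zero.

\begin{lem}\label{loglem}
If $A>0$ and $\|g\|_\infty\leq A$, then
\[
\|\nabla\mathcal Ug\|_\infty+\|\mathcal Pg\|_\infty\lesssim A\log\big(e+\|\nabla g\|_3/A\big).
\]
\end{lem}

\begin{proof}
Fix $r_*\in(0,1)$, depending on $L,C_0,h_*$, such that a disc of radius $r_*$ embeds in the cylinder and meets at most one wall. Let $B_r$ be the disc of radius $r\leq r_*$ centred at a point $\mathbf x\in\Omega_h$.

\emph{Step 1.} Suppose that $g=0$ in $B_r\cap\Omega_h$, and let $(\bv,\pi)=(\mathcal Ug,\mathcal Pg)$. We claim that
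\begin{equation}\label{far}
|\nabla\bv(\mathbf x)|+|\pi(\mathbf x)|\lesssim r^{-1}\|g\| .
\end{equation}
If $B_{r/4}\subset\Omega_h$, let $\mathbf c$ be the mean of $\bv$ on $B_{r/4}$. Otherwise let $\mathbf c$ be the constant value of $\bv$ on the wall that meets $B_{r/4}$. In both cases, Poincar\'e's inequality and \eqref{S0} give $\|\bv-\mathbf c\|_{L^2(B_{r/4}\cap\Omega_h)}\lesssim r\|g\|$.

Take cut-off functions $\eta_1,\eta_2$ at scale $r$, supported in $B_{r/4}$, with $\eta_1=1$ on the support of $\eta_2$ and $\eta_2=1$ near $\mathbf x$. Put $(\bv_i,\pi_i)=\eta_i(\bv-\mathbf c,\pi)$. The fields $\bv_i$ vanish on $\partial\Omega_h$. By \eqref{S1} with $p=2$, we have $\|\bv_1\|_{H^2}+\|\pi_1\|_{H^1}\lesssim r^{-1}\|g\|$. By \eqref{GN},
\[
r^{-1}\|\bv_1\|_3+\|\nabla\bv_1\|_3+\|\pi_1\|_3\lesssim r^{-1/3}\|g\| .
\]
Now \eqref{S1} with $p=3$ gives $\|\bv_2\|_{W^{2,3}}+\|\pi_2\|_{W^{1,3}}\lesssim r^{-4/3}\|g\|$. The last inequality of \eqref{GN} yields \eqref{far}.

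\emph{Step 2.} Let $\phi_j$ be a cut-off function at scale $2^{-j}r_*$, supported in $B_{2^{-j}r_*}$ and equal to $1$ on the disc of half that radius. Let $J\geq0$ be the smallest integer with $2^{J/3}A\geq\|\nabla g\|_3$. Write
\[
g=(1-\phi_0)g+\sum_{j<J}(\phi_j-\phi_{j+1})g+\phi_Jg .
\]
By \eqref{far}, each term but the last contributes $O(A)$ at $\mathbf x$. The last term has $L^2$ norm $O(2^{-J}A)$ and $W^{1,3}$ norm $O(2^{J/3}A)$. By Lemma \ref{stokeslem} and \eqref{GN}, it also contributes $O(A)$. The total is $O((1+J)A)$.
\end{proof}

\section{Local existence and uniqueness for the nonlinear coupled system}\label{local}
In this section $\lambda$ and $\delta$ are fixed, and the constants may depend on them.

\subsection{Transformation to a fixed domain}
Let $\Omega_0=\Omega_{h_0}$, let $X(t,\cdot)$ be the flow of $\bu$, and put $\bv=\bu\circ X$. Then $\rho\circ X=\rho_0/\det\nabla X$ and $\nabla\bu\circ X=\nabla\bv(\nabla X)^{-1}$. Hence
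\[
\mathbf T(\nabla X,\nabla\bv):=(\sigma\circ X)\cof\nabla X
\]
is affine in $\nabla\bv$, with coefficients that depend smoothly on $\rho_0$ and $\nabla X$. The system becomes
\begin{equation}\label{lag}
X_t=\bv,\qquad \rho_0\bv_t=\dv\mathbf T\quad\text{in }\Omega_0,\qquad \mathcal Lh=-\ed\cdot\mathbf T|_{\Gamma_{h_0}}(-h_{0,x},1)^T,
\end{equation}
where $\bv$ is admissible on $\Omega_0$ with trace $h_t$.

Conversely, let a solution of \eqref{lag} satisfy $X\in C^1(\overline{\Omega_0})$, $\det\nabla X>0$ and $h>0$. Then $X$ fixes $\Gamma_b$ and sends $(x,h_0(x))$ to $(x,h(x,t))$. By degree theory it is a diffeomorphism onto $\Omega_{h(t)}$, and we recover \eqref{sys}.

\subsection{Regular solutions}
For the unknown $U=(X-\mathrm{id},\bv,h,h_t)$ we use the spaces
\begin{align*}
E_0&=W^{2,3}(\Omega_0)\times L^3(\Omega_0)\times W^{2,3}(\T)\times L^3(\T),\\
E_1&=\{(\xi,\bv,h,k)\in W^{2,3}\times W^{2,3}\times W^{4,3}\times W^{2,3}:\ \bv\text{ is admissible with trace }k\}.
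\end{align*}

\begin{prop}\label{locprop}
Let $\delta>0$. Assume \eqref{data}, with $h_0,h_1$ smooth and $\bu_0\in W^{2,3}$. Then there are $T_m\in(0,\infty]$ and a solution of \eqref{sys} such that
\[
U\in C([0,T_m);E_1)\cap C^1([0,T_m);E_0)\cap C^\infty((0,T_m);E_1).
\]
If $T_m<\infty$, then
\begin{equation}\label{blow}
\sup_{t<T_m}\big(\|1/h\|_\infty+\|\log\rho\|_\infty+\|\bu\|_{H^2}+\|h\|_{H^4}+\|h_t\|_{H^2}\big)+\int_0^{T_m}\|\bu\|_{W^{2,3}}\,dt=\infty .
\end{equation}
\end{prop}

We call these solutions \emph{regular}.

\begin{proof}
We use the following result \cite[Theorem 5.1.1, Corollary 5.1.2, Theorem 5.2.1]{PS}. Let $\mathcal O$ be open in $(E_0,E_1)_{2/3,3}$. Let $\mathcal A:\mathcal O\to\mathcal B(E_1,E_0)$ and $\mathcal G:\mathcal O\to E_0$ be smooth, and suppose that each $\mathcal A(U)$ has maximal $L^3$ regularity on bounded intervals. Then for each initial value in $\mathcal O$, the equation $U_t+\mathcal A(U)U=\mathcal G(U)$ has a unique maximal solution, locally in $W^{1,3}(E_0)\cap L^3(E_1)$. It belongs to $C^\infty((0,T_m);E_1)$. If $T_m<\infty$, its orbit is not relatively compact in $\mathcal O$.

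System \eqref{lag} has this form, with $\mathcal O=\{\min\det\nabla X>0,\ \min h>0\}$. The maps $\mathcal A$ and $\mathcal G$ depend only on $X$, and they are smooth because $W^{1,3}(\Omega_0)$ is an algebra.

To check maximal regularity, write $\bv=\bv^\circ+(y/h_0)h_t\ed$. The viscous force on the beam is bounded in $L^3(\T)$ by $\|\bv\|_{W^{3/2,3}}$, so it is a lower order perturbation. Without it, the system is triangular in the order $(h,h_t)$, $\bv^\circ$, $X$. The first diagonal block is the damped beam operator. It has maximal regularity by the multiplier theorem, as in \cite{DS}. The second is a symmetric strongly elliptic system with Dirichlet conditions, H\"older leading coefficients and first order coefficients in $L^3$. It has maximal regularity by \cite[Theorem 8.2]{DHP}. The third block is zero.

Along the solution, $\mathcal A$ and $\mathcal G$ are H\"older continuous in time, and $U(0)\in E_1$. The linear nonautonomous theory \cite[Chapter 6]{Lun} then gives $U\in C([0,T_m);E_1)\cap C^1([0,T_m);E_0)$.

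Suppose that $T_m$ and the quantity in \eqref{blow} are both finite. Then $\nabla X$ and its inverse are bounded. By Gronwall's lemma $X$ is bounded in $W^{2,3}$, so $X_t=\bu\circ X\in L^1(0,T_m;W^{2,3})$. Thus $X$ converges in $W^{2,3}$ as $t\to T_m$. Moreover $(\bv,h,h_t)$ is bounded in $H^2\times H^4\times H^2$, which embeds compactly in $W^{4/3,3}\times W^{10/3,3}\times W^{4/3,3}$. The orbit is relatively compact in $\mathcal O$, a contradiction.
\end{proof}

\subsection{Uniqueness}
\begin{prop}\label{uniq}
For $\delta\geq0$, strong solutions are determined by their initial data.
\end{prop}

\begin{proof}
Write two solutions in the form \eqref{lag}, and let $X,\bv,h$ denote the differences. The matrices $\nabla X^i$ and their inverses are bounded, and $\|\nabla\bv^i\|_\infty\in L^2(0,T)$. Multiply the differences of the equations by $\bv$ and $h_t$. The boundary terms cancel. The field $\bv\circ(X^1)^{-1}$ is admissible on $\Omega_{h^1}$, so \eqref{korn} gives
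\[
\frac12\ddt\big(\|\sqrt{\rho_0}\,\bv\|^2+\|h_t\|^2+\beta\|h_x\|^2+\alpha\|h_{xx}\|^2\big)+c\|\nabla\bv\|^2\leq C(1+\|\nabla\bv^2\|_\infty)\|\nabla X\|\,\|\nabla\bv\| .
\]
Add $\ddt\|\nabla X\|^2\leq2\|\nabla X\|\|\nabla\bv\|$ and apply Gronwall's lemma.
\end{proof}

\subsection{Some identities}
Consider a regular solution, and write
\[
G=\nabla\bu,\qquad b=\|\nabla\bu\|^2 .
\]
If $\bphi$ is admissible with trace $\zeta$, then
\begin{equation}\label{W1}
\int\rho\dot\bu\cdot\bphi+\int\sigma:\nabla\bphi+\int(\mathcal Lh)\,\zeta=0 .
\end{equation}
The choice $\bphi=\bu$ and \eqref{korn} give the energy identity
\begin{equation}\label{energy}
\ddt\Big[\int\Big(\frac{\rho|\bu|^2}2+\Pi(\rho)\Big)+\frac12\big(\|h_t\|^2+\beta\|h_x\|^2+\alpha\|h_{xx}\|^2\big)\Big]+\mathcal D=0 .
\end{equation}
Here $\Pi(\rho)=\frac a{\gamma-1}\big(\rho^\gamma-\overline\rho^{\,\gamma}-\gamma\overline\rho^{\,\gamma-1}(\rho-\overline\rho)\big)\geq0$ and
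\[
\mathcal D=\mu b+(\mu+\lambda)\|\dv\bu\|^2+\delta\|h_{tx}\|^2 .
\]

Next, differentiate \eqref{W1} in time for a test field transported by the flow. For such a field $\zeta$ is independent of $t$, and $(\nabla\bphi)^{\textstyle\cdot}=-\nabla\bphi\,G$. We get
\begin{equation}\label{W2}
\int\rho\ddot\bu\cdot\bphi+\int(\dot\sigma+\sigma\cof G):\nabla\bphi+\int(\mathcal Lh_t)\,\zeta=0 .
\end{equation}
At a given time every admissible field can be transported, so \eqref{W2} holds for all of them. Finally, $\dot G=\nabla\dot\bu-G^2$, and $\dot\bu$ is admissible with trace $h_{tt}$, because particles on the beam move vertically. The smoothness in time given by Proposition \ref{locprop} justifies these computations and those below.

\section{The distance estimate}\label{distance}

\begin{prop}\label{dist}
Consider a regular solution with data satisfying \eqref{data}, and assume $C_1^{-1}\leq\rho\leq C_1$ on $[0,T]$. There are $\lambda_1,h_*>0$, depending on $R_0$, $C_1$ and the fixed parameters but not on $T$, such that $h\geq h_*$ on $[0,T]$ if $\lambda\geq\lambda_1$.
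\end{prop}

\begin{proof}
No constant in this proof depends on $h_{\min}=\min_xh(x,t)$. We set $I=\int h^{-1}$ and denote the mean of $h$ by $\overline h$.

\emph{Step 1. Consequences of the energy identity.} Conservation of mass gives $\overline h\asymp1$. With \eqref{energy} we obtain
\begin{equation}\label{ebounds}
\|\bu\|+\|h_t\|+\|h\|_{H^2}\lesssim1,\qquad \int_0^T\mathcal D\,dt\lesssim1 .
\end{equation}
In particular $0<h(x+\xi)\leq h(x)+h_x(x)\xi+C|\xi|^{3/2}$ for all $\xi\in\mathbb R$. Minimizing in $\xi$ gives the first bound below. Taking for $x$ a minimum point of $h$ gives the second:
\begin{equation}\label{geom}
|h_x|\lesssim h^{1/3},\qquad 1\lesssim h_{\min}^{-1/3}\lesssim I .
\end{equation}

\emph{Step 2. The multiplier.} Following \cite{Liu}, let $\ell=\varepsilon_1h^{2/3}$. By \eqref{geom} we can fix $\varepsilon_1>0$ so that $|\ell_x|\leq1/8$. Define $F$, and then $V$, $R$ and $\cN$, by
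\begin{equation}\label{F}
F-\ell^2F_{xx}=h_x,\qquad V=F_{xx},\qquad R=\ell^2V=F-h_x,\qquad \cN^2=\|V\|^2+\|\ell V_x\|^2 .
\end{equation}
Integration by parts gives
\begin{equation}\label{coer}
\int h_{xx}F_x=\|F_x\|^2+\|\ell V\|^2,\qquad \int h_{xxx}V=\cN^2+2\int\ell\ell_xVV_x\geq\frac12\cN^2 .
\end{equation}
By the first identity, $\|F_x\|+\|R/\ell\|+\|R_x\|\lesssim1$. So the derivatives of $R^2/\ell$ and of $\ell F_x$ are bounded in $L^1$. Both functions vanish somewhere, because $V$ and $F_x$ have mean zero. Therefore
\begin{equation}\label{Fpt}
|R|+|F|\lesssim h^{1/3},\qquad h|F_x|\lesssim1 .
\end{equation}

We have $\|F_x\|_\infty\lesssim\cN$ and $|R_x|\lesssim\ell(|V|+\ell|V_x|)$, where $\ell^2\lesssim h$. Since $h_{xx}=F_x-R_x$, it follows that $\|h_{xx}\|\lesssim\cN$ and $\int(F_x^2+h_{xx}^2)/h\lesssim I\cN^2$. Moreover,
\[
\int\frac{h_x^4}{h^3}=\frac32\int\frac{h_x^2h_{xx}}{h^2},\quad\text{hence}\quad\int\frac{h_x^4}{h^3}\leq\frac94\int\frac{h_{xx}^2}h .
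\]
By \eqref{geom} we also have $R^2/h^3\lesssim h_{\min}^{-1/3}V^2\lesssim IV^2$. Altogether,
\begin{equation}\label{Fint}
\int\Big(\frac{F_x^2+h_{xx}^2}h+\frac{F^2h_x^2+R^2}{h^3}\Big)\lesssim I\cN^2 .
\end{equation}

The time derivative of $F$ solves $F_t-\ell^2F_{txx}=h_{tx}+\frac43Rh_t/h$. Multiply by $hF_t/\ell^2$ and integrate by parts. Use $|h_x|\leq\frac3{16}h/\ell$ and $|R|\lesssim h/\ell$. For $\Xi^2=\int h(F_t^2/\ell^2+F_{tx}^2)$ we find
\[
\Xi^2\lesssim\int|h_t|\frac h{\ell^2}\Big(|F_{tx}|+\frac{|F_t|}\ell\Big)\lesssim\Xi\,\Big(\int h_t^2h^{-5/3}\Big)^{1/2}.
\]
By \eqref{hardy} and \eqref{geom}, this gives
\begin{equation}\label{Ft}
\Xi\lesssim I\,b^{1/2}.
\end{equation}

\emph{Step 3. The test function.} With $\widetilde h$ and $s$ from Lemma \ref{moll}, set
\[
\psi=F\,\chi(y/\widetilde h),\qquad \bw=\nabla^\perp\psi .
\]
The ratio $y/\widetilde h$ equals $0$ on $\Gamma_b$ and $1$ on $\Gamma_h$. So $\bw$ is solenoidal and admissible with trace $F_x$. Regard $\Psi=\chi(y/\widetilde h)$ as a function of the two variables $(y,\widetilde h)$. Its derivatives of order $j$ are $O(h^{-j})$. Since $1-y/\widetilde h=s/\widetilde h$, its first derivatives are in fact $O(s/h^2)$. The chain rule, \eqref{htilde} and $|F|\lesssim1$ give $|\nabla\psi|\lesssim|F_x|+1/h$ and
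\[
|\psi_{xx}|+|\psi_{xy}|+\Big|\psi_{yy}-\frac F{h^2}\chi''\Big(\frac yh\Big)\Big|\lesssim|V|+\frac{|F_x|+Mh_{xx}}h+\frac{|Fh_x|}{h^2}.
\]
Let $\Upsilon$ be the left hand side. Integrating first in $y$, and using \eqref{htilde} and \eqref{Fint}, we get
\begin{equation}\label{wx}
\|\bw\|\lesssim I^{1/2},\qquad \|\Upsilon\|\lesssim I^{1/2}\cN .
\end{equation}

Next, $\psi_t=F_t\Psi+F\Psi_{\widetilde h}\widetilde h_t$. When we take the gradient, the factor $s$ in the bound for $\Psi_{\widetilde h}$ compensates for the factor $1/s$ in the bound \eqref{htildet} for $\nabla\widetilde h_t$. Thus
\[
|\nabla\psi_t|\lesssim|F_{tx}|+\frac{|F_t|}h+(1+h|F_x|)\frac{Mh_t}{h^2}.
\]
By \eqref{Fpt}, \eqref{htilde}, \eqref{hardy} and \eqref{Ft},
\begin{equation}\label{wt}
\|h\bw_t\|\lesssim\Xi+b^{1/2}\lesssim I\,b^{1/2}.
\end{equation}

\emph{Step 4. The viscous term.} Let $Q=\int_0^hu_1\,dy$ and $d=\int_0^h\dv\bu\,dy=Q_x+h_t$. Since $u_1$ vanishes on both walls and $\chi'''=-12$, the identity \eqref{korn} and the bound \eqref{wx} give
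\[
2\int D(\bu):D(\bw)=-\int\partial_yu_1\frac F{h^2}\chi''\Big(\frac yh\Big)+O(b^{1/2}I^{1/2}\cN)=-12\int\frac{QF}{h^3}+O(b^{1/2}I^{1/2}\cN).
\]
Write $F=h_x+R$. As $\int Q^2/h^3\lesssim b$, the contribution of $R$ is $O(b^{1/2}I^{1/2}\cN)$ by \eqref{Fint}. For the contribution of $h_x$, we use $\int d=L\overline h_t$ and obtain
\[
-12\int\frac{Qh_x}{h^3}=6\int\frac{h_t-d}{h^2}=-6\ddt\Big(I-\frac L{\overline h}\Big)-6\int d\,\big(h^{-2}-\overline h^{-2}\big).
\]
The last integral is bounded by $Ch_{\min}^{-3}\|\dv\bu\|\,\|h_{xx}\|\lesssim I^9\|\dv\bu\|\,\cN$.

\emph{Step 5. Conclusion.} Take $\bphi=\bw$ in \eqref{W1}, so that $q$ drops out. Let
\[
\mathcal F=6\mu\Big(I-\frac L{\overline h}\Big)-\int\rho\bu\cdot\bw-\int h_tF_x+C_2 .
\]
By \eqref{ebounds} and \eqref{wx}, we can fix the constant $C_2$ so that $\mathcal F\asymp I$. From Step 4 and \eqref{coer} we obtain
\[
\mathcal F'+\frac\alpha2\cN^2\leq-\int\rho\bu\cdot(\bw_t+\bu\cdot\nabla\bw)-\int h_tF_{tx}+\delta\int h_{tx}V+C\big(b^{1/2}I^{1/2}+I^9\|\dv\bu\|\big)\cN .
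\]
By \eqref{hardy} and \eqref{Ft}--\eqref{wt}, the inertial terms satisfy
\begin{gather*}
\int\rho|\bu||\bw_t|+\int|h_tF_{tx}|\lesssim Ib,\\
\int\rho|\bu|^2|\nabla\bw|\lesssim\|\bu/h\|^2+\|\bu\|_4^2\|\Upsilon\|\lesssim b+b^{1/2}I^{1/2}\cN .
\end{gather*}
Also $\delta|\int h_{tx}V|\lesssim\mathcal D^{1/2}\cN$. Young's inequality now gives
\[
\mathcal F'\leq C\mathcal D\,\big(\mathcal F+\lambda^{-1}\mathcal F^{18}\big).
\]
As long as $\mathcal F^{17}\leq\lambda$, Gronwall's lemma and \eqref{ebounds} give $\mathcal F\leq C_3$, with $C_3$ independent of $\lambda$ and $T$. If $\lambda>C_3^{17}$, this bound persists on $[0,T]$ by continuity. We conclude with \eqref{geom}.
\end{proof}

\section{Global existence for the nonlinear coupled system}\label{global}
Consider a regular solution whose data satisfy \eqref{data}, and let $\theta=\log(\rho/\overline\rho)$. Fix $\Theta=\Theta(R_0,\overline\rho)$ with $\|\theta(0)\|_\infty\leq\Theta$. Set
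\[
2\kappa=\gamma a\overline\rho^{\,\gamma}e^{-\gamma(\Theta+1)},\qquad \ee(t)=e^{-\kappa t/\lambda},\qquad m(t)=\frac{\ee(t)}\lambda,\qquad \cY(t)=\log\Big(e+\frac{\|\nabla\theta(t)\|_3}{\ee(t)}\Big).
\]
Until Section \ref{conclusion} we assume that on some interval $[0,T]\subset[0,T_m)$,
\begin{equation}\label{boot}
\|\theta\|_\infty\leq(\Theta+1)\,\ee,\qquad \cY\leq\lambda^{7/8}.
\end{equation}
We increase $\lambda_0$ finitely many times, always independently of $T$ and of the particular solution.

By \eqref{boot} and Proposition \ref{dist}, we have \eqref{ebounds} and $h\geq h_*$. So all the estimates of Section \ref{linear} hold with uniform constants. We also have $\|P\|_\infty\lesssim\ee$, $\|\nabla P\|_3\lesssim\|\nabla\theta\|_3$ and $K\lesssim\lambda$. We measure the accelerations by
\[
Z=\|\dot\bu\|^2+\|h_{tt}\|^2+\|h_{txx}\|^2 .
\]

\subsection{Splitting of the velocity and of the effective pressure}
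\begin{lem}\label{split}
At each time $(\bu,q)=(\bu^s,q^s)+(\bu^f,q^f)$, where $\dv\bu^f=-q^f/\lambda$ and
\begin{gather}
\|\bu^s\|_{H^1}+\|q^s\|+\|\dv\bu^s\|_\infty\lesssim m,\qquad \|\nabla\bu^s\|_\infty+\|q^s\|_\infty\lesssim m\cY\leq\lambda^{-1/8}\ee,\label{slow1}\\
\|\bu^s\|_{W^{2,3}}+\|q^s\|_{W^{1,3}}\lesssim m+\lambda^{-1}\|\nabla\theta\|_3,\label{slow2}\\
\|\bu^f\|_{H^2}+\|q^f\|_{H^1}\lesssim Z^{1/2}+m,\label{fast1}\\
\Phi:=\|\bu^f\|_{W^{2,3}}+\|q^f\|_{W^{1,3}}\lesssim\|\nabla\dot\bu\|+Z^{1/2}+m .\label{fast2}
\end{gather}
In particular $b\lesssim Z+m^2$.
\end{lem}

\begin{proof}
By Lemma \ref{stokeslem}, the operator $\mathcal P$ is bounded for the norms of $L^2$ and of $W^{1,3}$. For large $\lambda$, a Neumann series therefore solves
\[
q^s=\mathcal Pg,\qquad g=\lambda^{-1}(P-q^s).
\]
Set $\bu^s=\mathcal Ug$. Lemma \ref{stokeslem} gives \eqref{slow2} and the $H^1\times L^2$ bound in \eqref{slow1}. Apply Lemma \ref{loglem} with $A=Cm+\lambda^{-1}\|q^s\|_\infty$. It gives
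\[
\|\nabla\bu^s\|_\infty+\|q^s\|_\infty\lesssim\cY\,\big(m+\lambda^{-1}\|q^s\|_\infty\big).
\]
The last term is absorbed since $\cY/\lambda\leq\lambda^{-1/8}$. The rest of \eqref{slow1} follows.

The pair $(\bu^f,q^f)=(\bu-\bu^s,q-q^s)$ solves \eqref{stokes} with force $\rho\dot\bu$ and divergence $-q^f/\lambda$. Its trace $\zeta$ differs from $h_t$ by a constant, and $\int\zeta=-\lambda^{-1}\int q^f$. Thus $\|\zeta\|_{H^2}\lesssim Z^{1/2}+\lambda^{-1}\|q^f\|$. By \eqref{S1}, for $p=2,3$,
\[
\|\bu^f\|_{W^{2,p}}+\|\nabla q^f\|_p\lesssim\|\dot\bu\|_p+Z^{1/2}+\lambda^{-1}\|q^f\|_{W^{1,p}} .
\]
To control the mean of $q^f$, take $\bphi=(y/h)\ed$ in \eqref{W1}. This gives $|\int q/h|\lesssim Z^{1/2}+b^{1/2}$. By Poincar\'e's inequality,
\[
\|q^f\|_p\lesssim\|\nabla q^f\|_p+Z^{1/2}+\|\nabla\bu^f\|+m .
\]
For large $\lambda$ the last two displays give \eqref{fast1}. They give \eqref{fast2} as well, since $\|\dot\bu\|_3\lesssim\|\nabla\dot\bu\|$.
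\end{proof}

\subsection{Estimate of the accelerations}
\begin{lem}\label{acc}
There is $c>0$ such that for $t\in[0,T]$,
\begin{equation}\label{accest}
Z(t)+\int_t^{\min(t+1,T)}\|\nabla\dot\bu\|^2\,d\tau\lesssim K^2e^{-ct}+m(t)^2 .
\end{equation}
\end{lem}

\begin{proof}
Put $\cR=(b^{1/2}+\lambda^{-1/8})(Z^{1/2}+m)$.

\emph{Step 1. The nonlinear terms.} We claim that, for admissible $\bphi$,
\begin{equation}\label{nonlin}
\|G\|_4^2\lesssim\cR,\qquad \Big|\int q\cof G:\nabla\bphi\Big|\lesssim\cR\|\nabla\bphi\|,\qquad \lambda^{-1}\|\dot P\|^2+\lambda\|\dv\bu\|_4^4\lesssim\cR^2 .
\end{equation}
The first bound follows from \eqref{GN} and Lemma \ref{split}, since
\[
\|G\|_4^2\lesssim\|\nabla\bu^f\|\,\|\bu^f\|_{H^2}+\|\nabla\bu^s\|\,\|\nabla\bu^s\|_\infty,\qquad \|\nabla\bu^f\|\lesssim b^{1/2}+m .
\]
For the second, apply \eqref{wente} to $q^f$, and use $\|q^s\|_\infty b^{1/2}\lesssim\lambda^{-1/8}(Z^{1/2}+m)$ for $q^s$. For the third, $\dot P=-\rho P'(\rho)\dv\bu$ gives $\|\dot P\|^2\lesssim b\lesssim Z+m^2$. Moreover,
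\[
\lambda\|\dv\bu\|_4^4\lesssim\lambda m^4+\lambda\|\dv\bu^f\|^2\,\|\lambda^{-1}q^f\|_{H^1}^2\lesssim\lambda^{-1}m^2+\lambda^{-1}(b+m^2)(Z+m^2).
\]
This proves \eqref{nonlin}.

Since $\dot\sigma=2\mu D(\dot\bu)-\mu(G^2+(G^2)^T)-\dot q\,\Id$, the identity \eqref{W2} becomes
\begin{equation}\label{W3}
\int\rho\ddot\bu\cdot\bphi+2\mu\int D(\dot\bu):\nabla\bphi-\int\dot q\dv\bphi+\int(\mathcal Lh_t)\,\zeta=O(\cR\|\nabla\bphi\|).
\end{equation}

\emph{Step 2. The test function $\dot\bu$.} We have
\[
\dv\dot\bu=(\dv\bu)^{\textstyle\cdot}+\operatorname{tr}G^2=\lambda^{-1}(\dot P-\dot q)+(\dv\bu)^2-2\det G .
\]
Also $\cof G:G^2=\det G\,\dv\bu$, so that
\[
\ddt\int q\det G=\int\dot q\det G+\int q\cof G:\nabla\dot\bu .
\]
Together with \eqref{nonlin}, these identities give
\begin{align*}
-\int\dot q\dv\dot\bu&=\frac{\|\dot q\|^2}\lambda-\int\dot q\Big(\frac{\dot P}\lambda+(\dv\bu)^2\Big)+2\int\dot q\det G\\
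&\geq2\ddt\int q\det G-C\cR^2-C\cR\|\nabla\dot\bu\| .
\end{align*}
Let $Z_1=\frac12(\|\sqrt\rho\,\dot\bu\|^2+\|h_{tt}\|^2+\beta\|h_{tx}\|^2+\alpha\|h_{txx}\|^2)$, so that $Z_1\asymp Z$. Take $\bphi=\dot\bu$ in \eqref{W3}, use \eqref{korn}, and drop the nonnegative damping term. We obtain
\begin{equation}\label{A1}
\ddt\Big(Z_1+2\int q\det G\Big)+\frac\mu2\|\nabla\dot\bu\|^2\leq C\cR^2 .
\end{equation}
By \eqref{hardy}, the dissipation in \eqref{A1} controls $\|\dot\bu\|^2+\|h_{tt}\|^2$.

\emph{Step 3. The bending term.} Let $k$ have mean zero and satisfy $k_x=h_t-\overline h_t$. The field $\bW=\nabla^\perp(k\chi(y/h))$ is solenoidal and admissible with trace $k_x$. Since $h$ is bounded in $H^2$ and $h\geq h_*$, we have $\|\bW\|_{H^1}\lesssim\|k\|_{H^2}\lesssim\|h_{txx}\|$. Also
\[
\|\bW_t\|\lesssim\|k_t\|_{H^1}+\|k\|_{H^1}\|h_t\|_{H^1}\lesssim\|h_{tt}\|+b^{1/2}(b^{1/2}+Z^{1/2})\lesssim\|\nabla\dot\bu\|+\cR
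\]
and
\[
\int|\dot\bu||\bu||\nabla\bW|\leq\|\dot\bu\|_4\|\bu\|_4\|\nabla\bW\|\lesssim\|\nabla\dot\bu\|\,\cR .
\]
Let $Z_2=\int\rho\dot\bu\cdot\bW+\int h_{tt}k_x+\frac\delta2\|h_{tx}\|^2$, so that $|Z_2|\lesssim Z$. Taking $\bphi=\bW$ in \eqref{W3} gives
\[
Z_2'+\beta\|h_{tx}\|^2+\alpha\|h_{txx}\|^2=\int\rho\dot\bu\cdot\dot\bW+\int h_{tt}k_{tx}-2\mu\int D(\dot\bu):\nabla\bW+O(\cR\|\nabla\bW\|).
\]
Hence
\begin{equation}\label{A2}
Z_2'+\frac\alpha2\|h_{txx}\|^2\leq C\big(\|\nabla\dot\bu\|^2+\cR^2\big).
\end{equation}

\emph{Step 4. A coercive functional.} From $\dot G=\nabla\dot\bu-G^2$ we get $|b'|\lesssim b^{1/2}(\|\nabla\dot\bu\|+\|G\|_4^2)$. Therefore
\begin{equation}\label{A3}
(b^2)'\lesssim b^{3/2}\big(\|\nabla\dot\bu\|+\cR\big).
\end{equation}
By \eqref{nonlin} with $\bphi=\bu$,
\[
\Big|\int q\det G\Big|\lesssim b^{1/2}\cR\lesssim b\,(Z^{1/2}+m)+\lambda^{-1/8}(Z+m^2).
\]
Fix first $\varepsilon_2>0$ small, then $C_4$ large. For large $\lambda$ we have
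\[
\cZ:=Z_1+2\int q\det G+\varepsilon_2Z_2+C_4(b^2+m^2)\asymp Z+b^2+m^2 .
\]
Since $m'\leq0$, the inequalities \eqref{A1}--\eqref{A3} give
\[
\cZ'+c\big(\|\nabla\dot\bu\|^2+Z\big)\leq C(\cR^2+b^3)\leq C(b+\lambda^{-1/4})\cZ .
\]
As $b^2\lesssim b(Z+m^2)$, we also have $\cZ\lesssim Z+b\cZ+m^2$. For large $\lambda$ and a smaller $c$, it follows that
\begin{equation}\label{A4}
\cZ'+c\cZ+c\|\nabla\dot\bu\|^2\leq Cb\cZ+Cm^2 .
\end{equation}

The function $\cZ$ is continuous at $t=0$ by Proposition \ref{locprop}. The equations at $t=0$ give $\|\dot\bu(0)\|+\|h_{tt}(0)\|\lesssim K$, so $\cZ(0)\lesssim K^2$. We have $\int_0^Tb\,dt\lesssim1$, and we may assume $2\kappa/\lambda\leq c/2$. Gronwall's lemma then gives $\cZ\lesssim K^2e^{-ct}+m^2$. Integrating \eqref{A4} over $(t,\min(t+1,T))$ completes the proof.
\end{proof}

\subsection{Estimate of the density}
\begin{lem}\label{dens}
On $[0,T]$ we have $\|\theta\|_\infty\leq(\Theta+C\lambda^{-1/8})\,\ee$ and $\cY\leq CK^{3/4}$.
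\end{lem}

\begin{proof}
\emph{Step 1. Time integrals of the fast part.} Let $J_j=(j,j+1)\cap(0,T)$ for integers $j\geq0$. By \eqref{fast2} and \eqref{accest}, with a new constant $c>0$,
\begin{equation}\label{Phi}
\|\Phi\|_{L^2(J_j)}\lesssim Ke^{-cj}+m(j).
\end{equation}
Since $q^f=-\lambda(\dv\bu-\dv\bu^s)$, the bounds \eqref{ebounds} and \eqref{slow1} give
\[
\|\nabla\bu^f\|_{L^2(J_j;L^2)}\lesssim1,\qquad \|q^f\|_{L^2(J_j;L^2)}\lesssim\lambda^{1/2}.
\]
If $Ke^{-cj}\geq m(j)$, we combine these bounds with \eqref{Phi} through the last inequality of \eqref{GN}. Otherwise we simply use $\|\nabla\bu^f\|_\infty+\|q^f\|_\infty\lesssim\Phi$. Recall that $K\lesssim\lambda$. In both cases, after decreasing $c$,
\begin{equation}\label{fastint}
\int_{J_j}\|\nabla\bu^f\|_\infty\,dt\lesssim K^{3/4}e^{-cj}+m(j),\qquad \int_{J_j}\|q^f\|_\infty\,dt\lesssim\lambda^{7/8}e^{-cj}+m(j).
\end{equation}
We again assume $2\kappa/\lambda\leq c/2$.

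\emph{Step 2. The pointwise bound.} The continuity equation reads
\begin{equation}\label{theta}
\lambda\dot\theta+P=q,\qquad P=a\overline\rho^{\,\gamma}(e^{\gamma\theta}-1).
\end{equation}
For $|\theta|\leq\Theta+1$ we have $dP/d\theta\geq2\kappa$, and hence $\theta P\geq2\kappa\theta^2$. Integration along trajectories gives
\[
\|\theta(t)\|_\infty\leq\Theta e^{-2\kappa t/\lambda}+\frac1\lambda\int_0^te^{-2\kappa(t-\tau)/\lambda}\|q(\tau)\|_\infty\,d\tau .
\]
By \eqref{slow1}, the contribution of $q^s$ is $O(\lambda^{-1/8}\ee(t))$. Summing \eqref{fastint} over $j$, we find that the contribution of $q^f$ is $O(\lambda^{-1/8}e^{-2\kappa t/\lambda}+\lambda^{-1}\ee(t))$. This proves the first bound.

\emph{Step 3. The gradient.} Differentiating \eqref{theta} in space gives
\[
(\nabla\theta)^{\textstyle\cdot}+\lambda^{-1}\frac{dP}{d\theta}\nabla\theta=-G^T\nabla\theta+\lambda^{-1}\nabla q .
\]
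By \eqref{slow2}, $\|\nabla q\|_3\lesssim\Phi+m+\lambda^{-1}\|\nabla\theta\|_3$. For large $\lambda$ the damping absorbs the last term, and
\[
\ddt\|\nabla\theta\|_3+\frac{3\kappa}{2\lambda}\|\nabla\theta\|_3\leq C\|\nabla\bu\|_\infty\|\nabla\theta\|_3+\frac C\lambda(\Phi+m).
\]
By \eqref{Phi} and $K\lesssim\lambda$,
\[
\frac1\lambda\int_0^te^{-3\kappa(t-\tau)/(2\lambda)}(\Phi+m)\,d\tau\lesssim\ee(t).
\]
Therefore $\|\nabla\theta(t)\|_3\lesssim\ee(t)\exp(C\int_0^t\|\nabla\bu\|_\infty\,d\tau)$. Take logarithms, and use \eqref{fastint}, \eqref{slow1} and $\int_0^\infty m\,dt=1/\kappa$. We get
\[
\cY(t)\lesssim1+\int_0^t\|\nabla\bu\|_\infty\,d\tau\lesssim K^{3/4}+\int_0^tm\,\cY\,d\tau .
\]
Gronwall's lemma gives $\cY\lesssim K^{3/4}$.
\end{proof}

\subsection{Conclusion}\label{conclusion}
\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1. Regular solutions are global.} For large $\lambda$, both inequalities of \eqref{boot} are strict at $t=0$. Since $K\lesssim\lambda$, Lemma \ref{dens} shows that they are strict on any interval $[0,T]$ on which they hold. By continuity they hold on $[0,T_m)$. This gives \eqref{sep}.

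Lemmas \ref{split}, \ref{acc} and \ref{dens} bound all the terms of \eqref{decay} except $\|h-h_\infty\|_{H^4}$. For this term, the beam equation and the trace theorem give
\[
\|h_{xxxx}\|\lesssim Z^{1/2}+\|\bu\|_{H^2}+\|q\|_{H^1},
\]
and conservation of mass gives $|\overline h-h_\infty|\lesssim\|\theta\|_\infty$. This proves \eqref{decay} on $[0,T_m)$. By \eqref{slow2} and \eqref{Phi} we also have
\begin{equation}\label{W23}
\int_0^{T_m}\big(\|\bu\|_{W^{2,3}}+\|\bu\|_{W^{2,3}}^2\big)\,dt\leq Ce^{CK^{3/4}}.
\end{equation}
So \eqref{blow} fails, and $T_m=\infty$.

\emph{Step 2. General data and $\delta\geq0$.} Let $\delta_n=\delta+1/n$. Choose smooth $h_0^n\to h_0$ in $H^4$ and $h_1^n\to h_1$ in $H^2$. Write $\bu_0=\bu^\circ+(y/h_0)h_1\ed$, and approximate $\bu^\circ$ in $H^2\cap H^1_0$ by fields in $W^{2,3}\cap H^1_0$. Carry these fields and $\rho_0$ to $\Omega_{h_0^n}$ by the vertical dilation with factor $h_0^n/h_0$, and add $(y/h_0^n)h_1^n\ed$ to the velocity. For large $n$, the resulting data satisfy the assumptions of Proposition \ref{locprop} with $2R_0$ in place of $R_0$. The corresponding constants $K_n$ tend to $K$. We take the constants of Step 1 for $2R_0$. Then the regular solutions $(\rho^n,\bu^n,h^n)$ are global and satisfy \eqref{sep}, \eqref{decay} and \eqref{W23} uniformly in $n$.

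Pull them back to $\T\times(0,1)$ by $(x,z)\mapsto(x,zh^n(x,t))$. By the equations, $\rho^n_t$ and $\bu^n_t$ are bounded in $L^\infty(0,\infty;L^2)$. By the Aubin--Lions lemma, along a subsequence and for every $T$,
\begin{gather*}
h^n\to h\ \text{ in }C([0,T];H^3)\cap C^1([0,T];H^1),\\
\rho^n\to\rho\ \text{ uniformly on }[0,T],\qquad \bu^n\to\bu\ \text{ in }C([0,T];W^{1,4}).
\end{gather*}
The highest derivatives converge weakly, and they enter the equations linearly. We can therefore pass to the limit in the equations, the traces and the initial conditions. The limit is a global strong solution, and the estimates pass to it by lower semicontinuity. Uniqueness is Proposition \ref{uniq}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Here $K=1$, so \eqref{sep}, \eqref{decay} and \eqref{W23} are uniform in $\lambda$. The compactness argument of Step 2 applies as $\lambda\to\infty$, and $q$ converges weakly-$*$ in $L^\infty(0,\infty;H^1)$. Finally, $\dv\bu=(P-q)/\lambda$ tends to zero.
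\end{proof}

\end{document}
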